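\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{array,booktabs}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,
  citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\mm}{\mathfrak m}

\title[An elementary coherent domain]{An elementary one-dimensional
coherent domain\\ with non-Pr\"ufer integral closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
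\begin{abstract}
Tran, Vo, and Nguyen recently settled a question of Vasconcelos by
showing, with an ultraproduct of plane curves, that a one-dimensional
coherent local domain can have non-Pr\"ufer integral closure. We give a
short elementary proof, in which the example is a subring of $\QQ(z)$
defined by one recursion.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Rings in this note are commutative and unital. Two conditions on
finitely generated ideals concern us. A ring is \emph{coherent} when
these ideals all have finite presentations, and a domain is
\emph{Pr\"ufer} when the nonzero ones are all invertible. The
\emph{integral closure} of a domain is always taken in its fraction
field.

A one-dimensional coherent domain has Pr\"ufer integral closure if it is
Noetherian, by the Krull--Akizuki theorem, or if it is already integrally
closed \cite[Corollary~11]{Papick1979}. Vasconcelos asked whether any
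additional hypothesis is needed. His question appears in
\cite[\S3]{Papick1978}, became Conjecture~C$_3$ of
\cite{GlazVasconcelos1984}, and was repeated in
\cite[Problem~65]{ChapmanGlaz2000} and \cite[Problem~3]{CFFG2014}.
This history is taken from \cite{TVN}, which also surveys the positive
results.

In September 2026, Tran--Vo--Nguyen found a counterexample
\cite[Theorem~1.1]{TVN}. Their ring is a localized quotient of
an ultraproduct of the domains $\QQ[[t^n,t^{n+1}]]$, and Kim later
proved that the same ring is Gorenstein Pr\"ufer \cite{KimGorenstein}.
We know of no other earlier counterexample. Our purpose is to reprove
their theorem with a much simpler ring.

\begin{theorem}[Tran--Vo--Nguyen]\label{thm:main}
Some coherent local domain of Krull dimension one has an integral closure
that is not a Pr\"ufer domain.
\end{theorem}

We construct a ring $R\subseteq\QQ(z)$ with three properties:
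\begin{equation}\label{eq:three}
 R[1/2]=\QQ(z),\qquad
 R/2R\cong\frac{\FF_2[X_1,X_2,\ldots]}{(X_1^{d_1},X_2^{d_2},\ldots)},
 \qquad R\subseteq\ZZ+2V.
\end{equation}
Here $d_n\geq2$, and $V$ is the localization of $\ZZ[z]$ at the prime
ideal $2\ZZ[z]$. By the first property, every nonzero ideal contains a
power of $2$. Dimension, locality, and coherence can therefore be read
off from the second, as we do in Section~\ref{sec:construction}.
In Section~\ref{sec:obstruction}, the third property prevents the ideal
$(2,2z)$ from becoming invertible in the integral closure.

In form, the closest relative of $R$ is a \emph{two-dimensional} coherent
domain that Kim constructed for a different problem
\cite[Theorem~1.2(3), \S4.3]{KimPolynomial}. It is a localization of
$k[x,x\tau,x\tau^2,x\tau^4,\ldots]$, where $k$ is a field. Our generators
and monomial basis follow the same pattern. The new step is to replace
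repeated squaring by rational functions, with denominators chosen so
that every nonzero polynomial is eventually inverted. This lowers the
dimension to one, and it also reduces coherence to a routine induction.
Section~\ref{sec:literature} completes the comparison with earlier work.

\section{The construction}\label{sec:construction}

Let $z$ be an indeterminate, and put
\[
 F=\QQ(z),\qquad V=\ZZ[z]_{2\ZZ[z]}.
\]
Then $V$ is a discrete valuation ring with fraction field $F$ and maximal
ideal $2V$. A bar denotes reduction modulo $2V$. The residue field is the
rational function field $\FF_2(\bar z)$, so each of its elements outside
$\FF_2$ is transcendental over $\FF_2$.

\begin{lemma}\label{lem:tower}
There are elements $w_1=z,w_2,w_3,\ldots$ of $V$ and nonzero polynomials
$g_n\in\ZZ[T]$ such that
\begin{equation}\label{eq:recursion}
 w_{n+1}=\frac{w_n^{d_n}-2}{g_n(w_n)},\qquad d_n=\deg g_n+2,
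\end{equation}
and
\begin{equation}\label{eq:tower}
 \QQ[w_1,w_2,\ldots]=F,\qquad [\QQ(w_n):\QQ(w_{n+1})]=d_n.
\end{equation}
\end{lemma}
\begin{proof}
List the nonzero elements of $\QQ[z]$ as $f_1,f_2,\ldots$. Suppose that
$w_n\in V$ has been chosen with $\bar w_n\notin\FF_2$, as is the case for
$w_1=z$. Then $g(w_n)$ is a unit of $V$ whenever $g\in\ZZ[T]$ has an odd
coefficient. In particular, $w_n$ is transcendental over $\QQ$, so $F$ is
algebraic over $\QQ(w_n)$.

Take the minimal polynomial of $f_n$ over $\QQ(w_n)$, and clear
denominators so that its coefficients lie in $\QQ[w_n]$. Its constant
term is nonzero. After scaling by a rational number, that term is
$g_n(w_n)$ for some $g_n\in\ZZ[T]$ with an odd coefficient. Hence
\begin{equation}\label{eq:multiple}
 g_n(w_n)\in f_n\,\QQ[z,w_n].
\end{equation}
Now \eqref{eq:recursion} defines an element $w_{n+1}\in V$. If its
residue were in $\FF_2$, then
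$\bar w_n^{d_n}=\bar w_{n+1}\,g_n(\bar w_n)$ would be a monic equation
for $\bar w_n$ over $\FF_2$. So $\bar w_{n+1}\notin\FF_2$, and the
recursion continues.

It remains to check \eqref{eq:tower}. The polynomial $T^{d_n}-2$ is
irreducible over $\QQ$ and has larger degree than $g_n$, so
$a\,(T^{d_n}-2)+b\,g_n=1$ for some $a,b\in\QQ[T]$. Thus
\[
 1/g_n(w_n)=a(w_n)w_{n+1}+b(w_n).
\]
By \eqref{eq:multiple}, the ring $\QQ[w_1,w_2,\ldots]$ contains $1/f_n$
for every $n$. It also contains $z$, so it equals $F$.
Finally, $T^{d_n}-2-Yg_n(T)$ is irreducible in $\QQ[T,Y]$, being linear
in $Y$ with coprime coefficients. It is monic of degree $d_n$ in $T$,
hence irreducible over $\QQ(Y)$ by Gauss's lemma. Substituting the
transcendental element $w_{n+1}$ for $Y$ gives the minimal polynomial of
$w_n$ over $\QQ(w_{n+1})$.
\end{proof}

Fix these choices. With $\ZZ_{(2)}$ the ring of rational numbers of odd
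denominator, define
\[
 x_n=2w_n,\qquad R=\ZZ_{(2)}[x_1,x_2,\ldots]\subseteq V.
\]
The first equality in \eqref{eq:tower} says that $R[1/2]=F$.

\begin{lemma}\label{lem:fiber}
The assignment $X_n\mapsto x_n+2R$ defines an isomorphism
\[
 C:=\FF_2[X_1,X_2,\ldots]/(X_1^{d_1},X_2^{d_2},\ldots)
 \longrightarrow R/2R.
\]
\end{lemma}
\begin{proof}
Write $g_n=\sum_i c_{n,i}T^i$. Multiplying
$w_n^{d_n}=2+g_n(w_n)w_{n+1}$ by $2^{d_n}$ gives
\begin{equation}\label{eq:relation}
 x_n^{d_n}=2^{d_n+1}
   +\sum_{i=0}^{d_n-2}2^{d_n-1-i}c_{n,i}\,x_n^i\,x_{n+1}.
\end{equation}
Every term on the right has an even coefficient and has total degree
less than $d_n$ in $x_n,x_{n+1}$. The first of these facts shows that the
map $C\to R/2R$ is well defined.

Call a monomial $x_1^{e_1}\cdots x_N^{e_N}$ \emph{reduced} if
$0\leq e_n<d_n$ for all $n$. The second fact lets us rewrite any other
monomial as an integer combination of monomials of smaller total degree.
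By induction on total degree, the reduced monomials span $R$ over
$\ZZ_{(2)}$. They are also linearly independent. Indeed, by
\eqref{eq:tower} the powers $1,x_n,\ldots,x_n^{d_n-1}$ form a basis of
$\QQ(w_n)$ over $\QQ(w_{n+1})$, so the reduced monomials in
$x_1,\ldots,x_N$ form a basis of $F$ over $\QQ(w_{N+1})$.
Thus $R$ is free over $\ZZ_{(2)}$ on the reduced monomials, and
$C\to R/2R$ carries an $\FF_2$-basis bijectively to an $\FF_2$-basis.
\end{proof}

\begin{lemma}\label{lem:coherence}
Let $u$ be a nonzero element of a domain $D$. If $D[1/u]$ is a field and
$D/uD$ is coherent, then $D$ is coherent.
\end{lemma}
\begin{proof}
We use two standard facts about an exact sequence of modules
$0\to L\to M\to M'\to0$ in which $M'$ is finitely presented
\cite[Tag~0519]{Stacks}. If $M$ is finitely generated, so is $L$; if $L$
is finitely presented, so is $M$.

Let $I$ be a nonzero finitely generated ideal of $D$. Since $D[1/u]$ is a
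field, $u^N\in I$ for some $N\geq0$. We prove by induction on $N$ that
$I$ is finitely presented. If $N=0$, then $I=D$. Otherwise put
$J=\{a\in D:ua\in I\}$ and consider the exact sequence
\[
 0\longrightarrow J\xrightarrow{\ u\ }I
  \longrightarrow(I+uD)/uD\longrightarrow0.
\]
Its last term is a finitely generated ideal of $D/uD$. It is therefore
finitely presented over $D/uD$, and also over $D$ because $uD$ is
principal. Hence $J$ is finitely generated. As $u^{N-1}\in J$, the
induction hypothesis makes $J$ finitely presented, and then so is $I$.
\end{proof}

\begin{proposition}\label{prop:ring}
The domain $R$ is local, one-dimensional, and coherent, and
$\Frac R=F$.
\end{proposition}
\begin{proof}
Since $R[1/2]=F$, the fraction field is $F$ and every nonzero prime of
$R$ contains $2$. The ring $R/2R\cong C$ has exactly one prime, because
the nilpotent elements $X_n$ generate a maximal ideal. Therefore
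\[
 \Spec R=\{0,\mm\},\qquad \mm=(2,x_1,x_2,\ldots)\ne0.
\]

Let $C_N\subseteq C$ be the Noetherian $\FF_2$-subalgebra generated by
$X_1,\ldots,X_N$. The ring $C$ is free over $C_N$ on the reduced
monomials in the remaining variables. Any finitely generated ideal of $C$
has the form $JC\cong J\otimes_{C_N}C$ for some $N$ and some ideal $J$ of
$C_N$, so it is finitely presented. Thus $C$ is coherent, and
Lemma~\ref{lem:coherence} applies to $R$ with $u=2$.
\end{proof}

\section{The obstruction in the residue field}\label{sec:obstruction}

Denote by $B$ the integral closure of $R$ in $F$.

\begin{lemma}\label{lem:residue}
We have $B\subseteq V$, and $\bar b\in\FF_2$ for all $b\in B$.
\end{lemma}
\begin{proof}
The ring $V$ contains $R$ and is integrally closed in $F$, so it contains
$B$. Since $\bar x_n=0$ for all $n$, the residues of elements of $R$ lie
in $\FF_2$. Reducing an integral equation for $b\in B$ shows that
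$\bar b\in\FF_2(\bar z)$ is algebraic over $\FF_2$, and hence belongs to
$\FF_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Proposition~\ref{prop:ring}, it suffices to show that the
ideal $(2,x_1)B=2(B+zB)$ is not invertible. If it were, the fractional
ideal $B+zB$ would be invertible too, and there would be $a,b\in F$ with
\[
 a+bz=1,\qquad a,\ az,\ b,\ bz\in B.
\]
By Lemma~\ref{lem:residue}, both $\bar a$ and $\bar a\bar z$ lie in
$\FF_2$. Since $\bar z\notin\FF_2$, this forces $\bar a=0$. In the same
way $\bar b=0$. Reducing $a+bz=1$ modulo $2V$ now gives $0=1$, which is
absurd.
\end{proof}

\section{Earlier constructions and the obstruction}\label{sec:literature}

\subsection{Methods and antecedents}
Table~\ref{tab:comparison} sets the proof in \cite{TVN} beside the one
above. The present argument uses no ultrafilters, power series, or
estimates of orders.

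\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.1}
\caption{The steps of the two proofs.}\label{tab:comparison}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.16\textwidth}
                   >{\raggedright\arraybackslash}p{0.45\textwidth}
                   >{\raggedright\arraybackslash}p{0.32\textwidth}@{}}
\toprule
Step & Tran--Vo--Nguyen & This note\\
\midrule
The ring
& An ultraproduct, reduced modulo one prime and localized at another,
both defined by growth of orders
& A subring of $\QQ(z)$ given by the recursion \eqref{eq:recursion}\\
\addlinespace
Dimension
& Conductor bounds for the semigroups $\langle n,n+1\rangle$
& $R[1/2]$ and $R/2R$ have one prime each\\
\addlinespace
Coherence
& A uniform bound on relations over plane curves, carried through the
ultraproduct and the quotient
& Induction from the monomial algebra $R/2R$\\
\addlinespace
Failure of the Pr\"ufer property
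& Separation of exponents by an irrational slope, followed by dimension
theory of overrings
& Reduction of $a+bz=1$ modulo $2V$\\
\bottomrule
\end{tabular}
\end{table}

Several ingredients are classical. Building a one-dimensional local
domain by adjoining a recursively related sequence to a discrete
valuation ring goes back to Akizuki \cite{Akizuki1935}. The ring $\ZZ+2V$
in \eqref{eq:three} is an arithmetic form of Krull's one-dimensional
integrally closed local domain that is not a valuation ring
\cite{Krull1936}, and Section~\ref{sec:obstruction} is the usual argument
for that example. The coherence of $C$ and Lemma~\ref{lem:coherence} are
instances of standard arguments on flat direct limits and extensions of
coherent modules; see \cite[Chapter~2]{Glaz1989}. Kim's relations
$u_i^2=xu_{i+1}$ among the elements $u_i=x\tau^{2^i}$
\cite[\S4.3]{KimPolynomial} are the counterpart of \eqref{eq:relation}
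for $g_n=1$, without the constant term. The point of
\eqref{eq:recursion} is that a denominator $g_n$ does not disturb the
monomial form of $R/2R$, provided the numerator is monic and its degree
is larger by two.

The arithmetic base plays no special role. The proof works equally well
with $\ZZ$ and $\ZZ_{(2)}$ replaced by a countable discrete valuation
ring, the prime $2$ by a uniformizer, and $\QQ$ and $\FF_2$ by the
fraction and residue fields. The base $k[t]_{(t)}$ thus gives an example
containing any prescribed countable field $k$.

\subsection{Polynomial relations}
The obstruction found in \cite[Lemma~3.1]{TVN} is a simple overring whose
closed fiber is a polynomial ring. Our example has one as well. If
$\sum_i r_iz^i=0$ with $r_i\in R$, then $\sum_i\bar r_i\bar z^i=0$ with
$\bar r_i\in\FF_2$, so each $r_i$ lies in $R\cap2V=\mm$. It follows that
\[
 R[z]/\mm R[z]\cong\FF_2[T].
\]
The preimages of $(0)$ and $(T)$ are distinct comparable nonzero primes
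of $R[z]$. Hence $\dim R[z]\geq2$. Since $R[z]$ is the quotient of $R[T]$
by a nonzero prime, also $\dim R[T]\geq3$. These are the same bounds that
Tran--Vo--Nguyen obtain for their ring.

\begin{thebibliography}{99}

\bibitem{Akizuki1935}
Y.~Akizuki,
\emph{Einige Bemerkungen \"uber prim\"are Integrit\"atsbereiche mit
Teilerkettensatz},
Proc. Phys.-Math. Soc. Japan \textbf{17} (1935), 327--336.

\bibitem{CFFG2014}
P.-J.~Cahen, M.~Fontana, S.~Frisch, and S.~Glaz,
\emph{Open problems in commutative ring theory},
in Commutative Algebra, Springer, New York, 2014, 353--375.

\bibitem{ChapmanGlaz2000}
S.~T.~Chapman and S.~Glaz,
\emph{One hundred problems in commutative ring theory},
in Non-Noetherian Commutative Ring Theory, Kluwer, Dordrecht, 2000,
459--476.

\bibitem{Glaz1989}
S.~Glaz,
\emph{Commutative Coherent Rings},
Lecture Notes in Math. \textbf{1371}, Springer, Berlin, 1989.

\bibitem{GlazVasconcelos1984}
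S.~Glaz and W.~V.~Vasconcelos,
\emph{Flat ideals III},
Comm. Algebra \textbf{12} (1984), 199--227.

\bibitem{KimGorenstein}
H.~Kim,
\emph{Gorenstein Pr\"ufer domains with non-Pr\"ufer integral closure},
arXiv:2610.15444, 2026.

\bibitem{KimPolynomial}
H.~Kim,
\emph{A counterexample to a fifty-year-old conjecture on polynomial
coherence},
arXiv:2612.36799, 2026.

\bibitem{Krull1936}
W.~Krull,
\emph{Beitr\"age zur Arithmetik kommutativer Integrit\"atsbereiche. II},
Math. Z. \textbf{41} (1936), 665--679.

\bibitem{Papick1978}
I.~J.~Papick,
\emph{Finite type extensions and coherence},
Pacific J. Math. \textbf{78} (1978), 161--172.

\bibitem{Papick1979}
I.~J.~Papick,
\emph{Coherent overrings},
Canad. Math. Bull. \textbf{22} (1979), 331--337.

\bibitem{Stacks}
The Stacks Project Authors,
\emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem{TVN}
V.-H.~Tran, T.~N.~Vo, and T.~M.~Nguyen,
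\emph{A one-dimensional coherent domain with non-Pr\"ufer integral
closure},
arXiv:2609.21013, 2026.

\end{thebibliography}
\end{document}
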